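\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(}\theenumi\textup{)}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Wall}{\mathrm{Wall}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}

\title{Fibering and Virtual Splitting of Self-Covering Manifolds}
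\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Is a closed manifold that covers itself a fiber bundle over a nilmanifold? We answer this for self-covers whose iterates exhaust a virtually nilpotent fundamental group. Some finite cover of such a manifold is homeomorphic to the product of a nilmanifold and a simply connected manifold. The finite cover cannot be avoided: for every $n\geq 3$ there is a self-covering manifold with fundamental group $\ZZ^n$ which does not fiber over the $n$-torus, not even stably or up to homotopy equivalence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose that a closed manifold is a non-trivial covering space of itself. Does the self-cover come from a nilmanifold? Is the manifold a fiber bundle over that nilmanifold? For expanding self-covers the answer is classical: by Shub \cite{Shub} and Gromov \cite{Gromov}, the manifold is an infranilmanifold. Once the metric hypothesis is dropped, products and suitable bundles give further examples, and the classification turns into a fibering problem.

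Van Limbeek \cite{vL} showed that a self-cover all of whose iterates are regular is induced, on the fundamental group, by an endomorphism of a free abelian quotient. Under further hypotheses he obtained a torus bundle structure on a finite cover, and in the holomorphic K\"ahler case a product decomposition. Qin, Su and Wang \cite{QSW} settled the fibering problem for fundamental group $\ZZ$, apart from the smooth $4$-dimensional case. For abelian fundamental groups, Qin and Su \cite{QS} proved a finiteness theorem and showed that the manifold fibers over a torus in several weakened senses. To our knowledge, genuine fibering over tori of higher dimension has remained open, as has the case of non-abelian nilpotent groups.

To be precise, let $M$ be a closed connected topological manifold and $h\colon M\to M$ a covering map fixing a base point. We call $h$ an \emph{exhaustive self-cover} if the group
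\[\bigcap_{k\geq 0}h_*^k(\pi_1M)\]
is finite. If $\pi_1M$ is torsion-free nilpotent, there is a nilmanifold $N$ and a map $p\colon M\to N$ inducing an isomorphism of fundamental groups. We address two questions:
\begin{itemize}
\item Is $p$ homotopic to a fiber bundle projection?
\item What does $M$ look like after passing to a finite cover?
\end{itemize}

We follow the approach of Steimle \cite{Steimle}, which builds on Dwyer--Weiss--Williams \cite{DWW}. One regards $p$ as a fibration, proves that its fiber $F$ is finitely dominated, and then meets obstructions in the cohomology of the base. The first of them is the parametrized Wall obstruction $\Wall(p)\in H^0(N;\Wh(F))$. Such obstructions are natural under pull-back, so a self-cover imposes a fixed point equation on them. We show that this equation has no non-zero rational solutions, but that it does have torsion solutions. The first fact leads to the following theorem.

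\begin{thm}[Virtual splitting]\label{thm:split}
Let $M$ be a closed connected topological manifold with virtually nilpotent fundamental group. If $M$ has an exhaustive self-cover, then a finite cover of $M$ is homeomorphic to $F\times N$, where $F$ is a closed simply connected manifold and $N$ is a nilmanifold.

If $M$ is smooth, $\dim M\geq 5$ and $\dim F\neq 3,4$, then $F$ can be taken to be smooth and the homeomorphism to be a diffeomorphism.
\end{thm}

The second fact leads to counterexamples. As in \cite{Steimle}, a map $M\to B$ \emph{stably fibers} if $M\times D^k\to B$ is homotopic, for some $k$, to the projection of a bundle of compact topological manifolds.

\begin{thm}[Non-fibering]\label{thm:non}
\begin{enumerate}
\item For every $n\geq 3$ there is a closed smooth manifold $M$ with $\pi_1M=\ZZ^n$, and a smooth self-cover inducing multiplication by $2$, such that no compact manifold homotopy equivalent to $M$ is a bundle of compact topological manifolds over $T^n$. In particular $p\colon M\to T^n$ does not stably fiber.
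\item If $n\leq 2$, then $p\colon M\to T^n$ stably fibers for every closed manifold $M$ with $\pi_1M=\ZZ^n$ which has an exhaustive self-cover.
\end{enumerate}
\end{thm}

Nekrashevych and Pete \cite{NP} conjectured that a finitely generated group with an endomorphism like $h_*$ is always virtually nilpotent. Der\'e \cite{Dere} proved this for virtually polycyclic groups, so Theorem \ref{thm:split} applies to all of these. We do not address the conjecture itself, nor self-covers which are not exhaustive.

Section \ref{sec:finite} shows that the homotopy fiber of $p$ is homotopy finite, and section \ref{sec:covers} solves the fixed point equation. Theorem \ref{thm:split} is proved in section \ref{sec:proof} and Theorem \ref{thm:non} in section \ref{sec:examples}. Section \ref{sec:comparison} relates the results to earlier ones.

\section{Finiteness of the fiber}\label{sec:finite}

Let $\pi$ be a finitely generated virtually nilpotent group, and let $\pi^m$ be the subgroup generated by all $m$-th powers. This subgroup has finite index and is mapped into itself by every endomorphism of $\pi$. Every subgroup of finite index contains some $\pi^m$, so $\pi^m$ is torsion-free nilpotent for suitable $m$. An exhaustive self-cover lifts to an exhaustive self-cover of the corresponding finite cover.

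From now on, $\Gamma$ is a finitely generated torsion-free nilpotent group with rational Lie algebra $\fn$, and $N$ is the nilmanifold with fundamental group $\Gamma$. An injective endomorphism $A$ of $\Gamma$ induces an automorphism of $\fn$. It preserves the lattice spanned by $\log\Gamma$, so its eigenvalues are non-zero algebraic integers.

\begin{defn}
An injective endomorphism $A$ of $\Gamma$ is \emph{unit-free} if none of its eigenvalues on $\fn$ is an algebraic unit.
\end{defn}

Criteria like part (i) of the next lemma appear in \cite{Dere}.

\begin{lem}\label{lem:eigen}
Let $A$ be an injective endomorphism of $\Gamma$.
\begin{enumerate}
\item If $\bigcap_kA^k(\Gamma)$ is trivial, then $A$ is unit-free.
\item If $A$ is unit-free and $j>0$, then no eigenvalue of $A$ on $H^j(\Gamma;\QQ)$ is an algebraic unit.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The sum of the generalized eigenspaces for the unit eigenvalues is Galois invariant and closed under brackets. It therefore defines a rational subalgebra $\mathfrak u\subset\fn$. The lattice $\Gamma\cap\exp\mathfrak u$ is mapped by $A$ onto a subgroup of itself of index $\vert\det(A\vert_{\mathfrak u})\vert=1$. So it lies in every $A^k(\Gamma)$, and $\mathfrak u=0$.

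(ii) By Nomizu's theorem \cite{Nomizu}, $H^j(\Gamma;\QQ)$ is naturally a subquotient of $\Lambda^j\fn^*$. Each eigenvalue is thus a product of $j$ algebraic integers which are not units.
\end{proof}

We use Hall's theorem that $k\Gamma$ is Noetherian if $k$ is $\ZZ$ or a field (see \cite{Segal}). We also use that the unit group of a finitely generated commutative domain is finitely generated \cite{Samuel}.

\begin{prop}\label{prop:module}
Let $A$ be unit-free and let $H$ be a finitely generated $\ZZ\Gamma$-module. Suppose that there is an additive bijection $\varphi\colon H\to H$ with $\varphi(\gamma x)=A(\gamma)\varphi(x)$ for all $\gamma\in\Gamma$ and $x\in H$. Then $H$ is finitely generated as an abelian group.
\end{prop}

\begin{proof}
We argue by induction on the Hirsch length, the case $\Gamma=1$ being clear. Let $Z$ be the center of $\Gamma$; it is mapped into itself by $A$. Put
\[Z_\infty=\bigcup_kA^{-k}(Z)\subset Z\otimes\QQ .\]
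The action of $Z$ on $H$ extends to $Z_\infty$ by the formula
\[(A^{-k}z)\cdot x=\varphi^{-k}(z\cdot\varphi^kx),\]
and the extended action commutes with $\Gamma$.

The group $\Hom(Z_\infty,\ZZ)$ embeds into $\Hom(Z,\ZZ)$, and $A$ acts bijectively on it. The eigenvalues of this action are units and are also eigenvalues of $A$ on $\fn$. Hence
\begin{equation}\label{eq:hom}
\Hom(Z_\infty,\ZZ)=0.
\end{equation}

Let $R_0=\ZZ[Z]$ and $R=\ZZ[Z_\infty]$, so that $R$ is integral over $R_0$. Let $I\subset R_0$ be the annihilator of $H$, let $\fp$ be a prime which is minimal over $I$, and let $K$ be the fraction field of $R_0/\fp$. We claim that $Z$ has finite image in $K^\times$.

Since $R_0$ is central, $I$ is the annihilator of a finite set of $\ZZ\Gamma$-generators of $H$. So $H_\fp\neq0$. As $\fp$ acts nilpotently on $H_\fp$, the $K\Gamma$-module $H\otimes_{R_0}K$ is non-zero. It is also Noetherian, and therefore has a quotient $V$ which is simple for the joint action of $\Gamma$ and $R\otimes_{R_0}K$. By Schur's lemma, the image $L$ of $R\otimes_{R_0}K$ in the endomorphism ring of $V$ is a domain. It is algebraic over $K$, hence a field.

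Let $\bar K$ be an algebraic closure of $K$. The Noetherian $\bar K\Gamma$-module $V\otimes_K\bar K$ is non-zero and free over $L\otimes_K\bar K$, whose action commutes with $\Gamma$. Different ideals of $L\otimes_K\bar K$ therefore give different submodules, and this ring is Noetherian. Being integral over $\bar K$, it is Artinian with residue fields $\bar K$. It follows that $[L:K]$ is finite.

Consequently the integral closure $S$ of $R_0/\fp$ in $L$ is a finitely generated ring. The image of $Z_\infty$ in $L^\times$ lies in the finitely generated group $S^\times$, and is finite by \eqref{eq:hom}. This proves the claim.

There are only finitely many primes minimal over $I$. So for some $m\geq1$, the ideal $J\subset R_0$ generated by the elements $z^m-1$, $z\in Z$, acts nilpotently on $H$. As $A(J)\subset J$, we have $\varphi(J^iH)\subset J^iH$. The subgroups $\varphi^{-k}(J^iH)$, $k\geq 0$, thus form an ascending chain of $\ZZ\Gamma$-submodules. The chain stabilizes, which means that $\varphi(J^iH)=J^iH$.

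Hence $\varphi$ induces a bijection of each $J^iH/J^{i+1}H$. These quotients are finitely generated modules over $\Gamma/Z^m$, and so over a torsion-free subgroup of the form $(\Gamma/Z^m)^l$. That group has smaller Hirsch length, and $A$ induces a unit-free endomorphism of it. The inductive hypothesis finishes the proof.
\end{proof}

\begin{cor}\label{cor:finite}
Let $M$ be a closed manifold with $\pi_1M=\Gamma$ and an exhaustive self-cover $h$. Then the universal cover $\tilde M$, which is the homotopy fiber of $p\colon M\to N$, is homotopy equivalent to a finite complex.
\end{cor}

\begin{proof}
As $\Gamma$ is torsion-free, $A=h_*$ is unit-free by Lemma \ref{lem:eigen}. Each $H_i(\tilde M)$ is finitely generated over the Noetherian ring $\ZZ\Gamma$. The based lift of $h$ is an $A$-equivariant homeomorphism of $\tilde M$, so Proposition \ref{prop:module} applies. Thus $\tilde M$ is a simply connected manifold with finitely generated total homology.
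\end{proof}

\section{Obstructions on finite covers}\label{sec:covers}

All spaces are of the homotopy type of CW complexes. We begin with torsion obstructions. Polycyclic groups are good in the sense of Serre \cite[I, \S2.6]{Serre}. This means that every cohomology class of positive degree with finite coefficients vanishes on some subgroup of finite index.

\begin{lem}\label{lem:torsion}
Let $T$ be a connected space whose homotopy groups are locally finite. Then every map $N\to T$ becomes null-homotopic on a finite cover of $N$.
\end{lem}

\begin{proof}
The image of $\Gamma$ in $\pi_1T$ is finite, so on a finite cover the map lifts to the universal cover of $T$. Suppose that it lifts to the $(j-1)$-connected cover of $T$, where $j\geq2$. The obstruction to lifting it one step further lies in $H^j(N;\pi_jT)$. As $N$ is a finite complex, this class comes from a finite subgroup of $\pi_jT$, so it vanishes on a finite cover. We are done once $j>\dim N$.
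\end{proof}

The next result solves the fixed point equation for all obstructions at once.

\begin{thm}\label{thm:null}
Let $B$ be a connected space such that $\pi_jB$ is finitely generated for $j\geq2$, and every solvable subgroup of $\pi_1B$ is polycyclic. Let $a\colon N\to N$ induce a unit-free endomorphism $A$ of $\Gamma$. If $\xi\colon N\to B$ is freely homotopic to $\xi\circ a$, then $\xi$ becomes null-homotopic on a finite cover of $N$.
\end{thm}

\begin{proof}
Let $\rho=\xi_*\colon\Gamma\to\pi_1B$. The track of the base point under the homotopy gives $g\in\pi_1B$ with $\rho\circ A=g\rho g^{-1}$. The groups $g^{-k}\rho(\Gamma)g^k$ form an ascending chain. Their union is nilpotent, and is normal with cyclic quotient in the group generated by $\rho(\Gamma)$ and $g$. The latter group is thus solvable, hence polycyclic, and the chain stabilizes.

So $A$ induces an automorphism of $\rho(\Gamma)$, and its eigenvalues on $H^1(\rho(\Gamma);\QQ)\subset H^1(\Gamma;\QQ)$ are units. By Lemma \ref{lem:eigen}, $H^1(\rho(\Gamma);\QQ)=0$. A finitely generated nilpotent group with this property is finite. Replacing $\Gamma$ by some $\Gamma^m$, we may assume that $\rho$ is trivial. Then $\xi$ lifts to a map $\tilde\xi\colon N\to\tilde B$ to the universal cover, and
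\begin{equation}\label{eq:fixed}
\tilde\xi\circ a\simeq g\circ\tilde\xi
\end{equation}
for a deck transformation, again called $g$.

Let $Y$ be the rationalization of $\tilde B$, and let $\xi_\QQ\colon N\to Y$ be the induced map. We show by induction on $j\geq2$ that $\xi_\QQ$ lifts to the $j$-connected cover of $Y$. Suppose that it lifts to the $(j-1)$-connected cover, which is the homotopy fiber of the Postnikov section $Y\to P=P_{j-1}Y$. Each lift defines a class in
\[H^j(N;\pi_jY)=H^j(N;\QQ)\otimes\pi_jB .\]
The group $[N,\Omega P]$ acts transitively on the lifts. It changes this class through the homomorphism $[N,\Omega P]\to H^j(N;\pi_jY)$ given by the looped $k$-invariant. The power maps of $\Omega P$ are equivalences, so the image $D$ of this homomorphism is a rational subspace. We obtain a class
\[o\in H^j(N;\pi_jY)/D\]
which depends only on the homotopy class of $\xi_\QQ$, and which vanishes precisely if $\xi_\QQ$ lifts to the $j$-connected cover.

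The construction is natural for self-maps of $N$ and self-equivalences of $Y$, so \eqref{eq:fixed} gives $a^*o=g_*o$. The operators $a^*$ and $g_*$ commute. The eigenvalues of $g_*$ are units, because $g$ acts by an automorphism of the finitely generated group $\pi_jB$. The eigenvalues of $a^*$ are not units, by Lemma \ref{lem:eigen}. So $a^*-g_*$ is invertible and $o=0$.

Hence $\xi_\QQ$ is null-homotopic, and $\tilde\xi$ factors up to homotopy through the homotopy fiber of $\tilde B\to Y$. This fiber is connected and its homotopy groups are abelian torsion groups. Now apply Lemma \ref{lem:torsion}.
\end{proof}

\section{Proof of Theorem \ref{thm:split}}\label{sec:proof}

We will use the following known results.
\begin{enumerate}
\item[(A)] If $F_0$ is a simply connected finite complex, then $\pi_0\Aut(F_0)$ maps with finite kernel to an arithmetic group \cite{Sullivan,Wilkerson}. Here $\Aut$ denotes the monoid of self-equivalences. Solvable subgroups of $\GL_r(\ZZ)$ are polycyclic, by Mal'cev's theorem (see \cite{Segal}).
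\item[(B)] We have $\Wh(\Gamma)=0$, and the assembly map $H_*(N;\LL)\to L_*(\ZZ\Gamma)$ is an isomorphism, where $\LL$ is the $4$-periodic quadratic $L$-spectrum of $\ZZ$ \cite{FH1,FH2}; see also \cite[\S24]{Ranicki}.
\item[(C)] The topological surgery sequence is exact in dimensions at least $5$ \cite{KS,WallBook}, and in dimension $4$ for nilpotent fundamental groups \cite[Chapter 11]{FQ}.
\item[(D)] The homotopy groups of $G$ and $\TOP/O$ are finite, those of $B\TOP$ are finitely generated, and $\TOP/O$ is $2$-connected. In dimensions at least $5$, isotopy classes of smooth structures correspond to lifts of the stable tangent bundle to $BO$ \cite{KS}.
\end{enumerate}

If $\dim M\leq3$, the claim follows from the classification of surfaces and the geometrization of $3$-manifolds. So let $\dim M\geq4$. By section \ref{sec:finite} we may assume that $\pi_1M=\Gamma$ and that $A=h_*$ is unit-free. We will repeatedly replace $N$ by a finite cover and $M$ by its pull-back, without changing the notation. Note that $N$ is parallelizable.

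\subsection*{Trivializing the fibration}

By Corollary \ref{cor:finite}, the homotopy fiber of $p\colon M\to N$ is equivalent to a simply connected finite complex $F_0$. Fibrations with fiber $F_0$, together with a map from the total space to $B\TOP$, are classified by the homotopy orbit space
\[\map(F_0,B\TOP)_{h\Aut(F_0)} .\]
The map $p$ and the stable tangent bundle $\tau_M$ thus give a map $\xi$ from $N$ to a component $B$ of this space.

The groups $\pi_jB$, $j\geq2$, are finitely generated, since this holds for the positive degree homotopy groups of $\Aut(F_0)$ and $\map(F_0,B\TOP)$. The group $\pi_1B$ is an extension of a subgroup of $\pi_0\Aut(F_0)$ by a finitely generated abelian group. By (A), its solvable subgroups are polycyclic.

Let $a\colon N\to N$ induce $A$. Then $p\circ h\simeq a\circ p$, and the resulting square is homotopy cartesian because $h$ lifts to a homeomorphism of $\tilde M$. Moreover $h^*\tau_M\cong\tau_M$, since $h$ is a local homeomorphism. So $\xi\circ a\simeq\xi$.

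By Theorem \ref{thm:null}, after passing to a finite cover there is a homotopy equivalence
\[f\colon M\to F_0\times N\]
under which $\tau_M$ is pulled back from a stable bundle on $F_0$. It follows that $F_0$ is a Poincar\'e complex of dimension $d=\dim M-n$, where $n=\dim N$ \cite{Gottlieb}. The Spivak fibration of $F_0\times N$ is $\pr^*\nu_{F_0}$.

\subsection*{Trivializing the normal invariant}

The normal invariant of $f$ consists of a stable bundle of the form $\pr^*\nu_0$ and a stable fiber homotopy equivalence $\pr^*\nu_0\simeq\pr^*\nu_{F_0}$. The latter is the same as a map from $N$ to the space of stable fiber homotopy equivalences $\nu_0\simeq\nu_{F_0}$. This space is equivalent to $\map(F_0,G)$, so its homotopy groups are finite.

By Lemma \ref{lem:torsion} we may assume that the map is constant. Then $f$ is normally cobordant to $f_0\times\id_N$ for a degree one normal map $f_0$ with target $F_0$.

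\subsection*{Realizing the fiber}

The surgery obstruction of $f_0\times\id_N$ vanishes, since $f$ is a homotopy equivalence. By the product formula, it is the image of $\sigma(f_0)\in L_d(\ZZ)$ under
\[L_d(\ZZ)\xrightarrow{\ \times[N]\ }H_{n+d}(N;\LL)\xrightarrow{\ \cong\ }L_{n+d}(\ZZ\Gamma).\]
The first map is split injective, as one sees by collapsing $N$ onto a top cell. So $\sigma(f_0)=0$.

If $d\geq4$, then by (C) we may take $f_0$ to be a homotopy equivalence $F\to F_0$ from a closed manifold $F$. If $d\leq3$, then $F_0$ is equivalent to a point, $S^2$ or $S^3$. Among the corresponding groups $[F_0,G/\TOP]$ the only non-zero element occurs for $S^2$, and its Arf invariant is non-zero. So the same conclusion holds.

\subsection*{The homeomorphism}

The structures $f$ and $f_0\times\id_N$ have the same normal invariant. They therefore differ by the action of $L_{n+d+1}(\ZZ\Gamma)$. This action is trivial provided that the assembly map
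\[H_{n+d+1}(F\times N;\LL\langle1\rangle)\to L_{n+d+1}(\ZZ\Gamma)\]
is onto, where $\LL\langle1\rangle$ is the cover with homotopy in positive degrees \cite[\S18]{Ranicki}.

The projection $F\times N\to N$ has a section. The map $H_k(N;\LL\langle1\rangle)\to H_k(N;\LL)$ is onto for $k>n$, because the cofiber of $\LL\langle1\rangle\to\LL$ has no homotopy in positive degrees. Surjectivity now follows from (B). As $\Wh(\Gamma)=0$, we conclude that $M$ is homeomorphic to $F\times N$.

\subsection*{Smooth structures}

Let $M$ be smooth of dimension at least $5$. The smooth structure on $F\times N\cong M$ gives a lift of $\pr^*\tau_F$ to $BO$, that is, a map from $N$ to the space of lifts of $\tau_F$. By (D), the components of this space have finite homotopy groups. By Lemma \ref{lem:torsion} the map becomes constant on a finite cover.

If $d\geq5$, its value comes from a smooth structure on $F$, by (D). If $d\leq2$, then $F$ is a point or $S^2$ and the lift is unique. In either case (D) shows that the smooth structure on $F\times N$ is isotopic to a product structure. This completes the proof of Theorem \ref{thm:split}. \qed

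\begin{rem}
The nilmanifold in Theorem \ref{thm:split} can be chosen with fundamental group $\Gamma^m$, so that it has an exhaustive self-cover. Conversely, the product of such a nilmanifold with any closed simply connected manifold has an exhaustive self-cover. So the theorem is a classification up to finite covers.
\end{rem}

\section{Examples: Self-covering manifolds which do not stably fiber}\label{sec:examples}

We recall the obstruction theory. Let $q\colon E\to B$ be a fibration over a compact manifold, with finitely dominated fibers $E_b$. Its parametrized $A$-theory characteristic assigns to $b\in B$ the point of $A(E_b)$ given by the retractive space $E_b\sqcup E_b$. Let $\Wh(X)$ be the cofiber of the assembly map $X_+\wedge A(*)\to A(X)$. Then $\Wall(q)$ is the image of the characteristic in the fiberwise Whitehead spectrum. We need three facts.
\begin{itemize}
\item $\Wall(q)$ vanishes if and only if $q$ is fiber homotopy equivalent to a bundle of compact topological manifolds \cite{DWW}, \cite[\S2]{Steimle}.
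\item A map $M\to B$ of compact manifolds stably fibers if its homotopy fibers are finitely dominated and both its Wall obstruction and a second obstruction vanish. The second one lies in a quotient of $\Wh(\pi_1M)$ \cite[Theorem 1.1]{Steimle}.
\item $\Wall(q)=0$ if the fibers are simply connected and $\dim B\leq2$ \cite[Lemma 7.1]{Steimle}.
\end{itemize}
Since $\Wh(\ZZ^n)=0$, part (ii) of Theorem \ref{thm:non} follows from these facts and Corollary \ref{cor:finite}. We turn to part (i).

\subsection*{A homological shadow of the Wall obstruction}

Let $K$ be the wedge of two copies of the Moore space $S^2\cup_7e^3$, and let $LK$ be its free loop space. We regard $K\subset LK$ as the constant loops. The trace map $A(K)\to\Sigma^\infty_+LK$ of \cite{BHM} is natural in the space, so it commutes with assembly. The assembly map of its target is the inclusion of the constant loops. The composite
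\begin{equation}\label{eq:trace}
A(K)\to\Sigma^\infty_+LK\to H\FF_7\wedge(LK/K)
\end{equation}
therefore factors through $\Wh(K)$. (For the relation between the trace and transfers, compare \cite{LM}.)

Now let $E\to T^3$ be a fibration with homotopy finite fibers, and let $r\colon E\to K$ be a map. Pushing the characteristic forward along $r$ gives a map $\Sigma^\infty_+T^3\to A(K)$, which sends $b$ to the retractive space $E_b\sqcup K$. Compose it with \eqref{eq:trace} and evaluate on the mod $7$ fundamental class of $T^3$. This defines
\[\theta(E)\in H_3(LK,K;\FF_7).\]
By construction, $\theta(E)=0$ if the Wall obstruction of $E\to T^3$ vanishes. Waldhausen's additivity theorem \cite{Waldhausen} gives
\begin{equation}\label{eq:add}
\theta(E_1\cup_{E_0}E_2)=\theta(E_1)+\theta(E_2)-\theta(E_0)
\end{equation}
for homotopy push-outs over $T^3\times K$.

\begin{prop}\label{prop:fibration}
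There is a fibration $E\to T^3$ with simply connected homotopy finite fiber, and a map $r\colon E\to K$, such that
\begin{enumerate}
\item $E$ is fiber homotopy equivalent to its pull-back along $2\cdot\id\colon T^3\to T^3$;
\item $\theta(E)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R=\Sigma^\infty_+\Omega K$. The two bottom cells of $K$ define classes $t,t'\in\pi_1R$ which are killed by $7$. Put $x=tt'\in\pi_2R$.

For large even $k$, consider $K\vee S^k$ as a retractive space over $K$. Its monoid of self-equivalences maps to $\GL_1(R)$ by a highly connected map. The map from its classifying space to $A(K)$ is the restriction of the canonical map on $B\GL_1(R)$ \cite[\S2.2]{Waldhausen}. So $x\in\pi_3B\GL_1(R)$ classifies a fibration of retractive spaces over $S^3$ with fiber $K\vee S^k$. Let $E$ be its pull-back along a degree one map $T^3\to S^3$, and let $r$ be the fiberwise retraction. The map $2\cdot\id$ has degree $8$, and $8x=x$. This proves (i).

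There is a fiberwise cofibration sequence $K\sqcup K\to E_b\sqcup K\to E_b$ of retractive spaces, whose first term is constant. So $\theta(E)$ is the image of $x$ under the map $B\GL_1(R)\to\Omega^\infty A(K)$ followed by \eqref{eq:trace}.

To compute this image, note that $K$ is a suspension. The algebra $C_*(\Omega K;\FF_7)$ is therefore equivalent to the tensor algebra $T(V)$ with zero differential, where $V$ is the desuspension of $\tilde H_*(K;\FF_7)$. The classes $t,t'$ are linearly independent elements of $V$. By \cite{Goodwillie}, $H_*(LK;\FF_7)$ is the Hochschild homology of $T(V)$. Evaluation at the base point of a loop corresponds to applying the augmentation to the coefficient factor.

On $B\GL_1(R)$, the trace is given by the map from the bar construction to the cyclic bar construction which sends a $1$-simplex $g$ to $(g^{-1},g)$ \cite{BHM}. The fundamental class of $S^2$ is primitive. Hence the image of $x$ in the normalized Hochschild complex is represented by $\pm\,1\otimes tt'$.

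The Hochschild complex of $T(V)$ is quasi-isomorphic to the two-term complex $T(V)\otimes V\to T(V)$. There the cycle $1\otimes tt'$ becomes
\[t\otimes t'\pm t'\otimes t .\]
This element is non-zero, and there are no boundaries in $T(V)\otimes V$. So it is a non-zero class in $H_3(LK;\FF_7)$. Evaluation sends it to zero, whereas evaluation is injective on the classes coming from constant loops. Its image in $H_3(LK,K;\FF_7)$ is therefore non-zero.
\end{proof}

\subsection*{Passing to closed manifolds}

\begin{proof}[Proof of Theorem \ref{thm:non}(i)]
The space $E$ of Proposition \ref{prop:fibration} is homotopy equivalent to a finite polyhedron $X$ with $\pi_1X=\ZZ^3$. Let $W$ be a smooth regular neighborhood of $X$ in $\RR^D$, where $D\geq2\dim X+3$. Let $W'\to W$ be the cover belonging to $2\ZZ^3$.

By Proposition \ref{prop:fibration}(i), there is a homotopy equivalence $X\to W'$ whose composite with $W'\to W\simeq X$ induces multiplication by $2$ on $\pi_1$. It is simple, since $\Wh(\ZZ^3)=0$. So $W$ and $W'$ are two parallelizable $D$-dimensional thickenings of $X$. In dimensions above $2\dim X$, thickenings are classified by their stable tangent bundles \cite[Proposition 5.1]{WallIV}. There is thus a diffeomorphism $W\cong W'$ which is compatible up to homotopy with the maps from $X$.

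We obtain a smooth self-cover of $W$ inducing multiplication by $2$ on $\pi_1$. It restricts to such a self-cover of the closed manifold $M_0=\partial W$, whose fundamental group is also $\ZZ^3$. The same argument applies to the thickening $W\times I$, and so to
\[M_1=\partial(W\times I)=W\cup_{M_0}W .\]

By Corollary \ref{cor:finite}, the homotopy fibers of $M_0$ and $M_1$ over $T^3$ are homotopy finite. Both manifolds map to $W\simeq E$ and hence to $K$. Equation \eqref{eq:add} now gives
\[\theta(M_0)+\theta(M_1)=2\,\theta(E)\neq0 .\]
So for $i=0$ or $i=1$, the Wall obstruction of $M_i\to T^3$ is non-zero. Put $M=M_i\times T^{n-3}$. It has a smooth self-cover inducing multiplication by $2$. Restriction to $T^3$ shows that $p\colon M\to T^n$ is not fiber homotopy equivalent to a bundle of compact manifolds.

Finally, suppose that a compact manifold $M'\simeq M$ were a bundle of compact manifolds over $T^n$. The image of $\pi_1M'\cong\ZZ^n$ in $\pi_1T^n$ has finite index. Lifting the projection to the corresponding cover of $T^n$, we get a bundle over a torus which induces an isomorphism on $\pi_1$. Up to a linear identification of the base, this bundle is fiber homotopy equivalent to $p$. This is a contradiction.
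\end{proof}

\section{Comparison with earlier results}\label{sec:comparison}

None of the results of \cite{vL,QSW,QS} is used in the proofs, and our account of these papers is from memory.

For abelian $\Gamma$, Corollary \ref{cor:finite} is contained in the finiteness theorem of Qin--Su \cite{QS}, which also allows the intersection of the groups $h_*^k(\pi_1M)$ to be infinite. Proposition \ref{prop:module} removes the commutativity hypothesis in the exhaustive case.

Theorem \ref{thm:split} gives a product decomposition of the kind van Limbeek \cite{vL} obtained for holomorphic self-covers of K\"ahler manifolds. It needs no geometric structure and no regularity of the iterates, but it does need the self-cover to be exhaustive. The use of finite covers to remove torsion invariants is familiar from the theory of fake tori \cite[\S15A]{WallBook}.

Non-fibering self-covering manifolds are also constructed in \cite{QSW,QS}, for instance with torsion in the fundamental group or with non-abelian fundamental group. In Theorem \ref{thm:non} the group is free abelian, so the classical finiteness and torsion obstructions vanish. The obstruction which remains is the parametrized Wall obstruction. It depends only on the homotopy type, and by part (ii) it first appears over $T^3$.

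\end{document}
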